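\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage[margin=1.2in,letterpaper]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gem}{\textsf{gem}\xspace}
\newcommand{\WFD}{\textsc{Weighted} $\mathcal{F}$-\textsc{Deletion}\xspace}
\newcommand{\WPD}{\textsc{Weighted Ptolemaic Deletion}\xspace}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}\xspace}

\title{A short proof of constant-factor approximability\\ for ptolemaic vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \WPD, one looks for a cheapest set of vertices whose removal leaves a graph that is both chordal and distance-hereditary.
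Ahn, Kim, and Lee found a $68$-approximation algorithm.
They reduce the problem, through inter-clique digraphs, to a feedback vertex set problem with precedence constraints, and then round a linear program.

We give a short proof of their theorem, with the ratio improved to $5$.
The algorithm is a single local-ratio recursion on the input graph.
The proof is the classical degree count for \FVS, in which the number of vertices minus the number of edges is replaced by the alternating count of all cliques.
\end{abstract}

\section{Introduction}\label{sec:intro}

Each class $\F$ of graphs gives rise to an optimization problem.

\vskip 0.2cm
\noindent
\fbox{\parbox{0.97\textwidth}{
\WFD\\
\textbf{Input :} A graph $G=(V,E)$ and a non-negative weight $w(v)$ for each $v\in V$.\\
\textbf{Question :} Among all $S\subseteq V$ with $G\setminus S\in\F$, find one minimizing $\sum_{v\in S}w(v)$.
}}
\vskip 0.2cm

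A constant approximation ratio is easy to achieve if $\F$ has finitely many minimal forbidden induced subgraphs.
Long induced cycles are the first real obstacle.
For forests, that is, for \FVS, the ratio $2$ is due to Bafna, Berman, and Fujito~\cite{BBF} and to Becker and Geiger~\cite{BG}.
Constant ratios have also been obtained for block graphs~\cite{AKLS}, $3$-leaf powers~\cite{AEKO}, and interval graphs~\cite{Cao}.
For chordal graphs and for distance-hereditary graphs, Agrawal et al.~\cite{ALMSZ} achieved the ratios $O(\log^2 n)$ and $O(\log^3 n)$, respectively.

The graphs that belong to both of the last two classes are called \emph{ptolemaic}, and \WPD is the corresponding deletion problem.
Ahn, Kim, and Lee~\cite{AKL} proved that it has a constant-factor approximation algorithm, with ratio $68$.
The problem also has polynomial kernels~\cite{AAS,Tsur}, and the recent one by Tsur~\cite{Tsur} starts by running the $68$-approximation.
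We know of no other proof of the theorem of~\cite{AKL}.
Here we give a short one, which also yields a better constant.
A \gem is an induced four-vertex path together with a fifth vertex adjacent to all four.

\begin{THM}\label{main}
\WPD has a deterministic polynomial-time $5$-approximation algorithm.
On inputs with no induced $C_4$ or \gem, the ratio is $3$.
\end{THM}

\subsection{Techniques}

As in~\cite{AKL}, the main work concerns ($C_4$, \gem)-free graphs.
For such a graph, Ahn, Kim, and Lee construct the Hasse diagram of all intersections of maximal cliques, following Uehara and Uno~\cite{UU}.
They translate deletion sets into feedback vertex sets of this diagram that obey precedence constraints, and approximate those by extending the linear programming method of Chekuri and Madan~\cite{CM}.
Our proof needs none of these three steps.
It uses only two classical results, Theorems~\ref{thm:howorka} and~\ref{thm:dirac} below.

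\subsubsection{Local ratio}

By the local-ratio method~\cite{BE,BBF}, it suffices to find a non-zero weighting $c$ of the vertices under which all minimal solutions have the same weight up to a constant factor.
Our model is the following argument for \FVS, a weak form of the known analyses~\cite{BBF,BG,CGHW}.
Take a graph of minimum degree at least two, let $r$ be its cyclomatic number, and put $c(v)=\deg(v)-1$.
Deleting $v$ lowers the cyclomatic number by at most $c(v)$, so every feedback vertex set $S$ has $c(S)\geq r$.
Also $\sum_v(\deg(v)-2)\leq 2r$, so $c(S)\leq \abs{S}+2r$.
Finally, $\abs{S}\leq r$ if $S$ is minimal.
Hence $r\leq c(S)\leq 3r$.

\subsubsection{A cyclomatic number that ignores cliques}

We redefine $r$ as the number of components minus the Euler characteristic of the clique complex, so that it vanishes on chordal graphs.
The point is then to find the right substitute for the degree.
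We order the vertices arbitrarily.
For each vertex $v$, we count the components formed by its later neighbors, together with the maximal cliques whose last vertex is $v$.
In a triangle-free graph without isolated vertices, these notions are the usual cyclomatic number and degree.
The three inequalities above become Lemmas~\ref{lem:lower}, \ref{lem:upper}, and~\ref{lem:light}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Graph terminology.}
Let $G=(V,E)$ be a finite simple graph.
We write $N(v)$ for the set of neighbors of $v$, and $N[v]$ for $N(v)\cup\{v\}$.
For $X\subseteq V$, we write $X+v$ for $X\cup\{v\}$, $\kappa(X)$ for the number of components of the induced subgraph $G[X]$, and $f(X)$ for $\sum_{v\in X}f(v)$ when $f$ is a weighting of $V$.
The set of maximal cliques of $G$ is $\M$.
A vertex $v$ is \emph{simplicial} if $N(v)$ is a clique, possibly empty.
A vertex that is not simplicial lies in at least two maximal cliques.
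A graph is \emph{($C_4$, \gem)-free} if neither graph occurs in it as an induced subgraph.

\medskip
\noindent{\bf Ptolemaic graphs.}
A \emph{hole} is an induced cycle on four or more vertices, and a graph without holes is \emph{chordal}.

\begin{THM}[Howorka~\cite{Howorka}]\label{thm:howorka}
The ptolemaic graphs are exactly the chordal graphs with no induced \gem.
\end{THM}

\begin{THM}[Dirac~\cite{Dirac}]\label{thm:dirac}
Every non-empty chordal graph has a simplicial vertex.
\end{THM}

Thus being ptolemaic is inherited by induced subgraphs and can be tested in polynomial time.
A \emph{solution} of $G$ is a set $S\subseteq V$ such that $G\setminus S$ is ptolemaic.
It is \emph{minimal} if no proper subset is a solution, or equivalently, if no single vertex can be dropped from it.

\medskip
\noindent{\bf Counting cliques.}
For $X\subseteq V$, define
\[
\chi(X):=\sum_{K}(-1)^{\abs{K}-1}
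\qquad\text{and}\qquad
r(X):=\kappa(X)-\chi(X),
\]
where $K$ ranges over the non-empty cliques of $G[X]$.
For $v\notin X$, the cliques of $G[X+v]$ that contain $v$ are $\{v\}$ and the sets $K+v$ with $K$ a non-empty clique in $N(v)\cap X$. Hence
\begin{equation}\label{eq:add}
\chi(X+v)=\chi(X)+1-\chi(N(v)\cap X).
\end{equation}
The next fact is well known; see, for instance,~\cite{Dohmen}.

\begin{LEM}\label{lem:chordal}
If $G[X]$ is chordal, then $\chi(X)=\kappa(X)$.
\end{LEM}
\begin{proof}
We use induction on $\abs{X}$; both sides vanish for $X=\emptyset$.
Let $v$ be simplicial in $G[X]$, and put $Y=X\setminus\{v\}$ and $K=N(v)\cap Y$.
By~\eqref{eq:add} and induction, $\chi(X)=\kappa(Y)+1-\kappa(K)$.
This equals $\kappa(X)$ both when the clique $K$ is empty and when it is not.
\end{proof}

\section{Structure of ($C_4$, \gem)-free graphs}\label{sec:structure}

In this section $G=(V,E)$ is ($C_4$, \gem)-free.
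Our aim is the following statement.

\begin{PROP}\label{prop:weights}
Suppose that $G$ is non-empty and has no simplicial vertex.
Then one can compute in polynomial time a function $c:V\to\{0,1,\dots,\abs{V}^2\}$, not identically zero, such that every minimal solution $S$ satisfies
\[
r(V)\leq c(S)\leq 3\,r(V).
\]
\end{PROP}

\subsection{Basic properties}

No neighborhood $N(v)$ contains an induced four-vertex path or an induced $C_4$.
In particular, $G[N(v)]$ is chordal, so~\eqref{eq:add} and Lemma~\ref{lem:chordal} give
\begin{equation}\label{eq:add2}
\chi(X+v)=\chi(X)+1-\kappa(N(v)\cap X)\qquad\text{for } v\notin X.
\end{equation}

\begin{LEM}\label{lem:monotone}
If $v\notin X$, then $r(X+v)\geq r(X)$.
The inequality is strict if two components of $G[N(v)\cap X]$ lie in the same component of $G[X]$.
\end{LEM}
\begin{proof}
Let $q$ be the number of components of $G[X]$ that meet $N(v)$.
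Then $\kappa(X+v)=\kappa(X)+1-q$, and~\eqref{eq:add2} yields $r(X+v)-r(X)=\kappa(N(v)\cap X)-q$.
Each of the $q$ components contains at least one component of $G[N(v)\cap X]$, and both assertions follow.
\end{proof}

Call an edge $xy$ \emph{thin} if $N[x]\cap N[y]$ is a clique.
In that case $N[x]\cap N[y]$ is the only maximal clique containing $x$ and $y$.
The next lemma rests on a nesting property of neighborhoods that goes back to Wolk~\cite{Wolk}; it plays the role that laminarity of clique intersections plays in~\cite{AKL,UU}.

\begin{LEM}\label{lem:thin}
\leavevmode
\begin{enumerate}[(a)]
\item A triangle with a thin edge has at least two thin edges.
\item If $M\in\M$, $\abs{M}\geq2$, and $a\in M$, then $ab$ is thin for some $b\in M\setminus\{a\}$.
\end{enumerate}
\end{LEM}
\begin{proof}
For any triangle $vxy$, one of $N[v]\cap N[x]$ and $N[v]\cap N[y]$ contains the other.
Otherwise, choose $x'$ in the first set only and $y'$ in the second set only.
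Then $x',x,y,y'$ induce a four-vertex path or a $C_4$ in $N(v)$, which is impossible.

For (a), let $xy$ be thin, and by symmetry let $N[v]\cap N[x]$ be the smaller set.
It is then contained in the clique $N[x]\cap N[y]$, so $vx$ is thin.
For (b), the sets $N[a]\cap N[b]$ with $b\in M\setminus\{a\}$ form a chain.
The smallest of them equals $\bigcap_{x\in M}N[x]$, which is the clique $M$ by maximality.
\end{proof}

\subsection{The weight function}

For the rest of the section, $G$ is non-empty and has no simplicial vertex.
Fix any linear order of $V$.
Let $N^+(v)$ be the set of neighbors of $v$ that come later than $v$, and let $m(v)$ be the number of maximal cliques whose last vertex is $v$.
Define
\[
c(v):=\kappa(N^+(v))+m(v)-1.
\]
A maximal clique containing $v$ either ends at $v$ or meets $N^+(v)$, so $c(v)\geq0$.
The last vertex of $V$ lies in at least two maximal cliques, so its weight is positive.
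As $G$ has no isolated vertex, Lemma~\ref{lem:thin}(b) shows that every maximal clique equals $N[a]\cap N[b]$ for some edge $ab$.
Hence $\M$ and $c$ can be computed in polynomial time, and $c(v)\leq\abs{V}+\abs{E}\leq\abs{V}^2$.

Inserting the vertices of a set $X$ from last to first and applying~\eqref{eq:add2}, we get
\begin{equation}\label{eq:sum}
\sum_{v\in X}\bigl(\kappa(N^+(v)\cap X)-1\bigr)=-\chi(X).
\end{equation}
(This is a case of the Poincar\'e--Hopf formula for graphs~\cite{Knill}.)
Taking $X=V$ gives
\begin{equation}\label{eq:total}
c(V)=\abs{\M}-\chi(V).
\end{equation}

\begin{LEM}\label{lem:lower}
Every minimal solution $S$ satisfies $c(S)\geq r(V)$.
\end{LEM}
\begin{proof}
Let $U=V\setminus S$.
For $v\in U$, let $m'(v)$ be the number of $M\in\M$ such that $v$ is the last vertex of $M\cap U$.
We claim that
\begin{equation}\label{eq:compare}
\kappa(N^+(v))+m(v)\leq\kappa(N^+(v)\cap U)+m'(v).
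\end{equation}
At most $\kappa(N^+(v)\cap U)$ components of $G[N^+(v)]$ meet $U$.
For each component $K$ that avoids $U$, choose a maximal clique $M_K$ containing $v$ and a vertex of $K$.
Then $M_K\cap N^+(v)$ is a non-empty subset of $K$.
So the cliques $M_K$ are distinct, and they are counted by $m'(v)$ but not by $m(v)$.
Every clique counted by $m(v)$ is also counted by $m'(v)$, and~\eqref{eq:compare} follows.

Summing~\eqref{eq:compare} over $U$, and using~\eqref{eq:sum} and $m'(U)\leq\abs{\M}$, we obtain $c(U)\leq\abs{\M}-\chi(U)$.
Subtracting this from~\eqref{eq:total} gives $c(S)\geq\chi(U)-\chi(V)$.
Since $S$ is minimal, $U$ meets every component of $G$.
By Lemma~\ref{lem:chordal}, $\chi(U)=\kappa(U)\geq\kappa(V)$, and so $c(S)\geq r(V)$.
\end{proof}

Call a vertex $v$ \emph{light} if $vx$ is thin for every $x\in N^+(v)$, and let $L$ be the set of light vertices.
Note that every edge with both ends in $L$ is thin.

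\begin{LEM}\label{lem:upper}
Every set $S\subseteq V$ satisfies $c(S)\leq\abs{S\cap L}+2\,r(V)$.
\end{LEM}
\begin{proof}
Say that $v$ \emph{owns} $M\in\M$ if $v\in M$ and $vx$ is thin for every $x\in M\cap N^+(v)$.
Let $s(v)$ be the number of maximal cliques owned by $v$.
We count ownerships in two ways.

First, each $M\in\M$ has at least two owners.
One is its last vertex $a$.
For another, let $b$ be the last vertex of $M\setminus\{a\}$ such that $ab$ is thin; it exists by Lemma~\ref{lem:thin}(b).
If $y\in M\setminus\{a\}$ is later than $b$, then $ay$ is not thin, so $by$ is thin by Lemma~\ref{lem:thin}(a).
Thus $b$ owns $M$, and we have $s(V)\geq2\abs{\M}$.

Second, fix $v$.
It owns the $m(v)$ maximal cliques that end at $v$.
Let $M$ be any other maximal clique that it owns, and put $K=M\cap N^+(v)\neq\emptyset$.
For each $x\in K$, the edge $vx$ is thin, so $N[v]\cap N[x]=M$.
Hence $K$ is a whole component of $G[N^+(v)]$, and $K$ determines $M$.
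This shows that $s(v)\leq m(v)+\kappa(N^+(v))=c(v)+1$.
If $v\notin L$, then some edge $vx$ with $x\in N^+(v)$ is not thin.
The component containing $x$ does not arise in this way, and so $s(v)\leq c(v)$.
If $v\in L$, then $v$ owns every maximal clique containing it, so $s(v)\geq 2$ and $c(v)\geq1$.

Now put $e(v)=2c(v)-s(v)$.
We have shown that $e(v)\geq c(v)\geq0$ for $v\notin L$, and $e(v)\geq c(v)-1\geq0$ for $v\in L$.
Therefore, by~\eqref{eq:total},
\[
c(S)-\abs{S\cap L}\leq e(S)\leq e(V)\leq 2c(V)-2\abs{\M}=-2\chi(V)\leq 2\,r(V).\qedhere
\]
\end{proof}

The gem that ends the next proof is found much as in the hole-rerouting lemma of~\cite{AKL}.

\begin{LEM}\label{lem:light}
Every minimal solution $S$ satisfies $\abs{S\cap L}\leq r(V)$.
\end{LEM}
\begin{proof}
Let $U=V\setminus S$, so that $r(U)=0$ by Lemma~\ref{lem:chordal}.
Add the vertices of $S$ to $U$ one at a time, the light ones first.
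By Lemma~\ref{lem:monotone}, $r$ never decreases, and it suffices to show that each light vertex strictly increases it.

Let $v\in S\cap L$ be added to the current set $X$, where $U\subseteq X\subseteq U\cup L$.
By minimality, $G[U+v]$ has a hole through $v$, and its length is at least five.
Removing $v$ from the hole leaves an induced path $P$ in $G[U]$ with at least four vertices.
Its ends $a$ and $b$ are non-adjacent, and they are the only neighbors of $v$ on $P$.
They lie in one component of $G[X]$, so by Lemma~\ref{lem:monotone} we are done unless they lie in one component of $G[N(v)\cap X]$.

Suppose that they do.
Since $N(v)$ contains no induced four-vertex path, $a$ and $b$ have a common neighbor $u\in N(v)\cap X$, and $u$ is not on $P$.
The edge $uv$ is not thin, because $a,b\in N[u]\cap N[v]$.
As $v\in L$, it follows that $u\notin L$, and so $u\in U$.
Now $u$ is adjacent to both ends of $P$, and $G[U]$ is chordal.
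Hence $u$ is adjacent to every vertex of $P$, since a gap between two successive neighbors of $u$ along $P$ would close a hole.
But then $u$ and four consecutive vertices of $P$ induce a \gem, a contradiction.
\end{proof}

Lemmas~\ref{lem:lower}, \ref{lem:upper}, and~\ref{lem:light} together prove Proposition~\ref{prop:weights}.

\section{Constant-factor approximation algorithm}\label{sec:algorithm}

Now let $G=(V,E)$ be an arbitrary graph with non-negative weights $w$.
If $V=\emptyset$, the algorithm returns $\emptyset$.
Otherwise it does the following.

\begin{enumerate}[(i)]
\item Choose a non-negative, non-zero weighting $c$ by the first rule that applies.
\begin{itemize}
\item If $G$ has an induced $C_4$ or \gem, let $c$ be the indicator function of its vertex set.
\item If $G$ has a simplicial vertex, let $c$ be the indicator function of that vertex.
\item Otherwise, take $c$ from Proposition~\ref{prop:weights}.
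\end{itemize}
\item Let $z$ minimize $w(z)/c(z)$ among the vertices with $c(z)>0$, and let $\lambda$ be this minimum.
Put $w'=w-\lambda c$, so that $w'\geq0$ and $w'(z)=0$.
\item Run the algorithm on $(G\setminus\{z\},w')$, and let $S'$ be its output.
Return $S'$ if $G\setminus S'$ is ptolemaic, and $S'+z$ otherwise.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{main}]
We first check that the weighting chosen in Step~(i) satisfies
\begin{equation}\label{eq:balanced}
c(S)\leq 5\,c(T)\qquad\text{for all minimal solutions $S$ and $T$ of $G$.}
\end{equation}
Under the first rule, every solution has $c$-weight between $1$ and $5$.
Under the second, the chosen vertex lies on no hole and $G$ has no induced \gem, so no minimal solution contains that vertex and both sides vanish.
Under the third, Proposition~\ref{prop:weights} gives $c(S)\leq3\,r(V)\leq3\,c(T)$.

We show by induction on $\abs{V}$ that the output $S$ is a minimal solution with $w(S)\leq5\,w(T)$ for every solution $T$.
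This is trivial if $V=\emptyset$.
Otherwise $S'$ is a minimal solution of $G\setminus\{z\}$, so $S$ is a solution of $G$.
No vertex of $S'$ can be dropped from $S$, by the minimality of $S'$, and $z$ is included only if it cannot be dropped.
Thus $S$ is minimal.
Since $w\geq0$, we may assume that $T$ is minimal too.
The set $T\setminus\{z\}$ is a solution of $G\setminus\{z\}$ and $w'(z)=0$, so induction gives $w'(S)=w'(S')\leq5\,w'(T)$.
With~\eqref{eq:balanced},
\[
w(S)=w'(S)+\lambda c(S)\leq5\,w'(T)+5\lambda c(T)=5\,w(T).
\]
If the input is ($C_4$, \gem)-free, the first rule is never used, and $5$ can be replaced by $3$ throughout.

There are $\abs{V}$ levels of recursion, and each takes polynomially many operations.
For rational weights the numbers also have polynomial size: weights never increase, and each level multiplies a common denominator by the integer $c(z)\leq\abs{V}^2$.
\end{proof}

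\section{Conclusions}\label{sec:conclusions}

The degree count behind local-ratio algorithms for \FVS carries over to ($C_4$, \gem)-free graphs, and this gives a $5$-approximation for \WPD.
The proof bypasses the precedence-constrained problem of~\cite{AKL}, and we make no claim about that problem itself.

Two questions are natural.
The factor $5$ comes only from the five vertices of a \gem, so can a better first rule in Step~(i) lower it?
And can a weighting like $c$ be found for \textsc{Chordal Vertex Deletion}?
Equation~\eqref{eq:add2} and Lemma~\ref{lem:monotone} need only that every neighborhood is chordal, but our upper bound on $c(S)$ depends on excluding the \gem.

\end{document}
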